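\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\q}{{\mathcal Q}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\R}{{\bf R}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the obstruction to quantizing\\ nilpotent basic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gotay and
Grabowski that the polynomials generated by a nilpotent basic algebra
cannot be quantized. We show that Dirac's bracket rule is incompatible
with the squaring rule for even one member of a canonical pair, and
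that a nilpotent basic algebra always contains a pair for which
irreducibility forces this rule.
\end{abstract}

\section{Introduction}

Groenewold \cite{Gro} discovered that the Poisson algebra of
polynomials on $\R^{2n}$ has no quantization in which the Heisenberg
algebra acts irreducibly; a rigorous treatment under the axioms used
here is due to Gotay \cite{Go1}. The same question can be asked of
any ``basic algebra'' $\fb$ on a symplectic manifold and the Poisson
algebra $P(\fb)$ of polynomials in its elements. (Definitions are
recalled in \S 2, and \cite{Go2} is a survey.) Gotay and Grabowski
\cite{GG} answered it in the nilpotent case:

\begin{thm}\label{thm:nil}
If $\,\fb$ is a nilpotent basic algebra on a connected symplectic
manifold, then the pair $(P(\fb),\fb)$ admits no quantization.
\end{thm}

Their proof, the only one known to us in this generality, determines
the structure of both sides of a supposed quantization $\q$. The
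manifold is identified with a coadjoint orbit and given global
polynomial Darboux coordinates. The operators $\q(\fb)$ are shown to
generate a Weyl algebra. Using the fact that its derivations are
inner, two inductions show that $\q$ maps the complexified polynomials
onto it. Finally, a result on ideals of finite codimension rules out
such an isomorphism.

The proof below needs none of these steps. Nilpotency provides
$x,y\in\fb$ with $\{x,y\}=1$ such that all brackets of $x$ with $\fb$
are constant. One application of Schur's lemma then gives
$\q(x^2)=\q(x)^2+cI$ (\S 4), and a computation of a few lines shows
that this relation is already contradictory (\S 3). We also prove the
required form of Schur's lemma (\S 2), without integrating $\q(\fb)$
to a group representation. Thus the only results assumed are textbook
facts about self-adjoint operators.

The idea of quantizing $x^2y^2$ in two ways is Groenewold's, and the
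use of Schur's lemma to find $\q(x^2)$ follows \cite{Go1}. The usual
versions of that argument \cite{AE,Gi,Go1} rest on squaring rules for
\emph{both} canonical variables. For a general nilpotent $\fb$ the
second rule is not immediate, as the brackets of $y$ with $\fb$ need
not be constant. Our observation is that $\q(y^2)$ and $\q(y^3)$ never
have to be determined.

\section{Background}

We use the definitions of \cite{GG}. Let $M$ be a connected symplectic
manifold, of positive dimension as usual, and write $\xi_f$ for the
Hamiltonian vector field of $f$. A Lie subalgebra
$\fb\subset C^\infty(M)$ is \emph{basic} if
\begin{enumerate}
\item[(B1)] it is finitely generated,
\item[(B2)] $\xi_b$ is complete for every $b\in\fb$,
\item[(B3)] the $\xi_b$ span every tangent space (transitivity), and
$\fb$ separates points, and
\item[(B4)] it is minimal with these properties.
\end{enumerate}

Let $D$ be a dense subspace of a separable Hilbert space $\h$, and let
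$\Op(D)$ consist of the symmetric operators with domain $D$ which map
$D$ into itself. A vector $v\in D$ is \emph{analytic} for $B\in\Op(D)$
if there is a $C\geq1$ with $\|B^nv\|\leq C^{n+1}n!$ for all $n\geq0$.
Given a Lie algebra $\oo\subset C^\infty(M)$ containing $1$ and $\fb$,
a \emph{quantization} of $(\oo,\fb)$ is a linear map
$\q:\oo\to\Op(D)$ for which
\begin{enumerate}
\item[(Q1)] $\q(\{f,g\})=\frac{i}{\hbar}[\q(f),\q(g)]$,
\item[(Q2)] $\q(1)=I$,
\item[(Q3)] $\q(f)$ is essentially self-adjoint whenever $\xi_f$ is
complete,
\item[(Q4)] every bounded operator that strongly commutes with all of
$\q(\fb)$ is a scalar,
\item[(Q5)] for some set $\G$ of Lie generators of $\q(\fb)$, the
space $D_\omega$ of vectors in $D$ which are analytic for each
$B\in\G$ is dense, and
\item[(Q6)] $\q$ is injective on $\fb$.
\end{enumerate}
By (B2) and (Q3), the closure $\bar A$ of any $A\in\q(\fb)$ is
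self-adjoint. A bounded operator $S$ strongly commutes with $A$ when
it commutes with the spectral projections of $\bar A$, or equivalently
when $S\bar A\subset\bar AS$. We need (Q6) only to know that
$\h\neq\{0\}$.

The next result is the nilpotent case of \cite[Prop.~3]{GG}. In the
proof given here, Step~1 is a version of \cite[Prop.~1]{FS}, and
Step~2 uses the classical device of projecting onto a graph \cite{St}.

\begin{prop}[Schur's lemma]\label{prop:schur}
Let $\,\fb$ be a nilpotent basic algebra and $\q$ a quantization of
$(\oo,\fb)$. If $\,T\in\Op(D)$ commutes on $D$ with every element of
$\q(\fb)$, then $T$ is a scalar.
\end{prop}

\noi\emph{Proof. Step 1: $D_\omega$ is invariant under $T$ and
$\q(\fb)$.} Let $A$ be $T$ or an element of $\q(\fb)$, and let
$B\in\G$. Put $A_0=A$ and $A_{k+1}=[B,A_k]$. Each $A_k$ is symmetric
or skew-symmetric, only finitely many are nonzero, and
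$B^mA=\sum_{k=0}^m\binom mk A_kB^{m-k}$. So if $v\in D$ satisfies
$\|B^nv\|\leq C^{n+1}n!$ for all $n$, then
\begin{align}
\|B^nAv\|^2=\ip{B^{2n}Av}{Av}
&\leq\sum_{k=0}^{2n}\binom{2n}{k}\|B^{2n-k}v\|\,\|A_kAv\|\nonumber\\
&\leq C^{2n+1}(2n)!\,\sum_{k\geq0}\frac{\|A_kAv\|}{k!}.\label{eq:est}
\end{align}
Since $(2n)!\leq4^n(n!)^2$, the vector $Av$ is analytic for $B$.

\ms
\noi\emph{Step 2: passing to bounded operators.} Let $\Gamma$ be the
closure of $\{(v,Tv)\,|\,v\in D_\omega\}$ in $\h\oplus\h$, and let $E$
be the orthogonal projection onto $\Gamma$. Fix $B\in\G$ and write
$U_t=\exp(it\bar B)$. For $v\in D_\omega$ and $\eta\perp\Gamma$ set
$\phi(t)=\ip{(U_tv,U_tTv)}{\eta}$. Then
\[
\phi^{(n)}(t)=i^n\ip{(U_tB^nv,\,U_tB^nTv)}{\eta}.
\]
As $v$ and $Tv$ are analytic for $B$, the function $\phi$ is real
analytic on $\R$. All its derivatives vanish at $0$, because
$(B^nv,B^nTv)=(B^nv,TB^nv)\in\Gamma$ by Step~1. Hence $\phi=0$. The
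unitary group $U_t\oplus U_t$ therefore preserves $\Gamma$, and so
commutes with $E$. Consequently the bounded operators $S_1,S_2$
defined by
\[
E(u,0)=(S_1u,S_2u),\qquad u\in\h,
\]
commute with $\exp(it\bar B)$ for all $t\in\R$ and $B\in\G$.

\ms
\noi\emph{Step 3: applying irreducibility.} Let $S$ be $S_1$ or $S_2$.
Differentiating at $t=0$ shows that every $A\in\G$ satisfies
\begin{equation}\label{eq:weak}
\ip{SAv}{w}=\ip{Sv}{Aw}\qquad\mbox{for all }v,w\in D.
\end{equation}
If $A$ and $A'$ satisfy (\ref{eq:weak}), then
$\ip{SAA'v}{w}=\ip{Sv}{A'Aw}$, and so $i[A,A']$ satisfies it too. Thus
(\ref{eq:weak}) holds for all $A\in\q(\fb)$. It says that
$SA\subset A^*S=\bar AS$, whence $S\bar A\subset\bar AS$. By (Q4),
$S_1=\alpha I$ and $S_2=\beta I$.

These scalars are not both zero, since $(v,0)$ is not orthogonal to
$(v,Tv)$ when $0\neq v\in D_\omega$. As $T$ is symmetric it has a
closure $\bar T$, whose graph contains $\Gamma$. So
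$\bar T(\alpha u)=\beta u$ for all $u\in\h$. It follows that
$\alpha\neq0$ and $T=(\beta/\alpha)I$. \qed

\section{A One-Variable No-Go Theorem}

The obstruction itself is purely algebraic.

\begin{thm}\label{thm:alg}
Let $\mathcal P$ be a real unital Poisson algebra with elements $x,y$
such that $\{x,y\}=1$, and let $\mathcal A$ be a complex associative
algebra with unit $I\neq0$. No linear map $\q:\mathcal P\to\mathcal A$
satisfies {\rm (Q1)}, {\rm (Q2)} and
\begin{equation}\label{eq:square}
\q(x^2)=\q(x)^2+cI\qquad\mbox{for some scalar }c.
\end{equation}
\end{thm}

\noi\emph{Proof.} Suppose $\q$ does, and put $X=\q(x)$ and
$Y=\q(y^2)$. Given a monomial $g=x^jy^k$, let $f=x^jy^{k+1}/(k+1)$, so
that $\{x,f\}=g$ and $\{x^2,f\}=2xg$. Then (Q1) and (\ref{eq:square})
give
\begin{equation}\label{eq:jordan}
2\q(xg)=\tfrac i\hbar[X^2,\q(f)]=X\q(g)+\q(g)X.
\end{equation}
Taking $g=x$ and then $g=x^2$, we get $\q(x^3)=X^3$. Taking $g=y^2$
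and then $g=xy^2$, we get
\begin{equation}\label{eq:weyl}
4\q(x^2y^2)=X^2Y+2XYX+YX^2.
\end{equation}
On the other hand $\{x^3,y^3\}=9x^2y^2$ and
$\frac i\hbar[X,\q(y^3)]=3Y$, so
\begin{equation}\label{eq:bj}
3\q(x^2y^2)=\tfrac i{3\hbar}[X^3,\q(y^3)]=X^2Y+XYX+YX^2.
\end{equation}
Eliminating $\q(x^2y^2)$ from (\ref{eq:weyl}) and (\ref{eq:bj}) leaves
\[
0=X^2Y-2XYX+YX^2=[X,[X,Y]]
=-\hbar^2\q\big(\{x,\{x,y^2\}\}\big)=-2\hbar^2I,
\]
which is absurd. \qed

\ms
When $Y=\q(y)^2$, formulas (\ref{eq:weyl}) and (\ref{eq:bj}) are the
Weyl and Born--Jordan orderings of $x^2y^2$, which are well known to
differ (see, e.g., \cite{dG}). The proof shows that
(\ref{eq:square}) imposes both at once, and that they differ whatever
$Y$ may be.

\section{Proof of Theorem~\ref{thm:nil} and Further Remarks}

We first choose the canonical pair, as in the opening step of
Kirillov's induction for nilpotent groups \cite{Ki}. By transitivity
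$\fb$ contains a nonconstant function. Since the descending central
series of $\fb$ ends in $\{0\}$, it has a last term containing a
nonconstant function $x$. The next term consists of constants, so
\begin{equation}\label{eq:x}
\{x,b\}\mbox{ is constant for every }b\in\fb.
\end{equation}
These constants are not all zero: otherwise transitivity would give
$dx=0$, and $M$ is connected. Hence there is a $y\in\fb$ with
$\{x,y\}=1$.

\ms
\noi\emph{Proof of Theorem~\ref{thm:nil}.} Assume that $\q$ is a
quantization of $(P(\fb),\fb)$, and put $X=\q(x)$. Let $b\in\fb$, and
let $\lambda$ be the constant $\{x,b\}$. Then
$\frac i\hbar[X,\q(b)]=\lambda I$, and therefore
\[
\tfrac i\hbar[X^2,\q(b)]=2\lambda X=\q(\{x^2,b\})
=\tfrac i\hbar[\q(x^2),\q(b)].
\]
So $\q(x^2)-X^2\in\Op(D)$ commutes with $\q(\fb)$, and by
Proposition~\ref{prop:schur} it is a scalar. This contradicts
Theorem~\ref{thm:alg}, with $\mathcal P=P(\fb)$ and $\mathcal A$ the
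algebra of all linear maps of $D$ into itself. \qed

\ms
\noi\emph{Remarks.} 1. Apart from elements of $\fb$, the proof
quantizes only polynomials of degree at most four in $x$ and $y$.
These lie in any Lie algebra $\oo$ containing $\fb$, $x^2$ and $y^3$.
Indeed, such an $\oo$ contains $y^2=\frac13\{x,y^3\}$ and
$y^4=\frac1{18}\{\{x^2,y^3\},y^3\}$, and repeatedly bracketing
$y^2,y^3,y^4$ with $x^2$ yields the remaining monomials. So no such
pair $(\oo,\fb)$ can be quantized.

\ms
2. Nilpotency was used only to find $x$ and to make the last sum in
(\ref{eq:est}) finite. That sum converges for any finite-dimensional
$\fb$: if $A=\q(a)$ and $B=\q(b)$, then
$A_k=(-i\hbar)^k\q(ad_b^{\,k}a)$, so $\|A_kAv\|$ grows at most
geometrically. Thus Theorem~\ref{thm:nil} also holds for every
finite-dimensional basic algebra containing a nonconstant $x$ which
satisfies (\ref{eq:x}). The affine algebra a(1), for which a
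polynomial quantization is given in \cite[\S 6]{GG}, has no such
element.

\end{document}
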